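\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\journal{}

\begin{document}
\begin{frontmatter}
\title{Distributed exact quantum search for arbitrary target sets\\ without communication between nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou, Qiu and Luo gave a distributed exact Grover's algorithm for one target, assuming oracles for certain subfunctions, and left the case of several targets open. We solve this case for every target set, using only the standard oracle. Suppose that $M$ of $N$ items are targets, where $M$ is known, and that the index register is split among $t$ computing nodes. The oracle is the only gate shared by different nodes. Our first algorithm finds a target with certainty using $tJ=O(t\sqrt{N/M})$ queries and one final broadcast of $\lceil\log_2t\rceil$ classical bits, where $J=\lceil \pi/(4\arcsin\sqrt{M/N})-1/2\rceil$. Our second algorithm needs no message at all and uses $36(t-1)^2$ more queries. Both are optimal up to a constant factor for fixed $t$. We also prove a lower bound of $t$ queries, which holds even with shared entanglement. In particular, for $N/4\le M\le N/2$ and nodes of at least $\log_2t+1$ qubits, the first algorithm is exactly optimal. Finally, the answer qubit of the oracle is essential. With an uncontrolled $\pm1$ phase oracle, two equal nodes need $\min\{M+1,N-M,\sqrt N\}$ queries, even with unlimited classical communication.
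\end{abstract}

\begin{keyword}
Distributed quantum computation; Exact quantum search; Multiple targets; Local diffusion; Query complexity
\end{keyword}
\end{frontmatter}

\section{Introduction}

Unordered search is a basic example of quantum speedup. Given an oracle that recognizes $M$ targets among $N=2^n$ items, Grover's algorithm \cite{Grover} finds one with $O(\sqrt{N/M})$ queries, and this is optimal \cite{BBBV,BBHT}. When $M$ is known, the search can be made exact \cite{BHMT,Long}. These algorithms alternate the oracle with a diffusion operator that acts jointly on all $n$ qubits.

Distributed quantum computation spreads a register over several small processors, which suits noisy intermediate-scale devices \cite{Preskill}. Gates between processors are then costly, and the diffusion operator is such a gate. It is therefore natural to ask whether exact search needs any joint operation other than the oracle.

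Qiu et al.\ \cite{QLX} divided the database among $2^k$ nodes of $n-k$ qubits each. Zhou, Qiu and Luo \cite{ZQL} divided the index register instead. Their distributed exact Grover's algorithm (DEGA) finds a unique target with nodes of two or three qubits. It assumes that each node has an oracle for the OR of the search function over the bits of all other nodes. They asked for a distributed exact algorithm for multiple targets. Zhou et al.\ treated multiple targets in \cite{DEGGA} and general amplitude amplification in \cite{DEQAAA}. The latter algorithm follows a local stage, built on subfunction oracles, by a global stage that in general contains $n$-qubit phase gates. The exact multi-target algorithm of Li et al.\ \cite{LQL} uses quantum communication, and the exact algorithm of Huang et al.\ \cite{Huang} is for one target.

Another line of work keeps the original oracle and simplifies the diffusion. Kato \cite{Kato} replaced it by single-qubit gates, for one target or for two targets at a known Hamming distance. Jiang et al.\ \cite{JRW} used a transverse field for one target. Bria\'nski et al.\ \cite{Brianski} used partial diffusions, and handled several targets by hashing with gates across the register. Closest to our setting, Burke and Mc Goldrick \cite{BM1} removed the global diffusion when the target set is a Cartesian product over the nodes. Their later exact algorithm \cite{BM2} also assumes a product target and uses reflections that span several registers. To our knowledge, no earlier algorithm keeps the quadratic speedup for arbitrary target sets when the index is split in this way and the oracle is the only joint gate, even with bounded error.

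In this paper, we give such algorithms and make them exact. The main idea is an encoding of the search register in which the global diffusion becomes a gate at a single node, while one oracle call becomes $t$ calls. We obtain the following results.
\begin{enumerate}
\item Exact search for any $M$ targets on $t$ nodes takes $O(t\sqrt{N/M})$ queries and one short classical broadcast (Theorem \ref{thm:one}).
\item The broadcast can be removed with $O(t^2)$ additional queries (Theorem \ref{thm:two}).
\item At least $t$ queries are necessary unless the nodes are very small or the targets very dense. This matches the first algorithm exactly when $M\ge N/4$ (Theorem \ref{thm:lower}).
\item With the uncontrolled phase oracle, the quadratic speedup is impossible for many targets without quantum communication (Theorem \ref{thm:phase}).
\end{enumerate}

Several ingredients are known. For one-qubit nodes, our local gates form a transverse-field layer as in \cite{Kato,JRW}. Averaging the powers of a unitary to obtain a projector is standard, and is used to build reflections in \cite{CSS}. Our encoding has the form familiar from quantum reference frames \cite{BRS}. We also use linear combinations of unitaries \cite{CW} and oblivious amplitude amplification \cite{BCCKS}. The difference here is that no node can control the gates of another node, so all control has to pass through the oracle.

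Section \ref{sec:pre} fixes the model. Sections \ref{sec:one} and \ref{sec:two} describe the two algorithms. Section \ref{sec:analysis} contains the proofs and a comparison, Section \ref{sec:example} works out an example, and Section \ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:pre}

\subsection{The distributed search problem}

Let $f:\{0,1\}^n\to\{0,1\}$ have exactly $M$ targets, that is, strings $x$ with $f(x)=1$. The number $M$ is known and $1\le M<N=2^n$. Nothing else is assumed about the targets.

There are $t\ge2$ nodes. We write $x=x_0x_1\cdots x_{t-1}$, where node $j$ holds the $n_j\ge1$ qubits of $x_j$, and we put $N_j=2^{n_j}$. Node $0$ is the \emph{coordinator} and the other nodes are \emph{workers}. The coordinator also holds the answer qubit of the standard oracle
\[
O_f\ket{x}\ket{b}=\ket{x}\ket{b\oplus f(x)}.
\]

\begin{definition}\label{def:model}
A \emph{distributed exact search algorithm} with $T$ queries applies $O_f$ at $T$ fixed times. Each of its other operations acts on the qubits of a single node, which may include ancillas. At the end node $j$ outputs a string $x_j$, and $f(x_0\cdots x_{t-1})=1$ must hold with probability $1$ for every $f$ with $M$ targets. Messages and shared entanglement are allowed only where stated.
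\end{definition}

Arbitrary local gates are allowed, as usual for exact algorithms. The oracle is a black box, so the cost of implementing it across the nodes is not counted.

Let $\ket{s_j}=\ket{+}^{\otimes n_j}$ and define
\[
\ket s=\bigotimes_{j=0}^{t-1}\ket{s_j},\qquad
P=\sum_{f(x)=1}\proj x,\qquad
\ket m=\frac1{\sqrt M}\sum_{f(x)=1}\ket x .
\]
For any projector $Q$ on the coordinator's ancillas, one query implements
\begin{equation}\label{eq:OQ}
O_Q=I-2\,Q\otimes P .
\end{equation}
Indeed, the coordinator keeps its answer qubit in $\ket+$, changes it to $\ket-$ on the range of $Q$, and changes it back after the query.

\subsection{Exact amplitude amplification}

We recall the construction of Brassard et al.\ \cite{BHMT}. Put
\begin{equation}\label{eq:J}
\theta=\arcsin\sqrt{M/N},\qquad
J=\left\lceil\frac{\pi}{4\theta}-\frac12\right\rceil,\qquad
\rho=\frac NM\sin^2\frac{\pi}{4J+2}.
\end{equation}
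Then $\rho\le1$, since $(2J+1)\theta\ge\pi/2$. Add a flag qubit in the state $\ket\alpha=\sqrt{1-\rho}\ket0+\sqrt\rho\ket1$. The projection of $\ket{\alpha,s}$ by $\proj1\otimes P$ has norm $\sin\frac{\pi}{4J+2}$. Each amplification step increases this angle by $\frac{2\pi}{4J+2}$, so
\begin{equation}\label{eq:exact}
\Big[\big(2\proj{\alpha,s}-I\big)\big(I-2\proj1\otimes P\big)\Big]^J\ket{\alpha,s}=\ket1\ket m .
\end{equation}
Note that $J\le\frac\pi4\sqrt{N/M}+\frac12$, and that $J=1$ when $M\ge N/4$.

\subsection{Subfunction oracles}

We do not assume the OR-subfunction oracles of \cite{ZQL}, for two reasons. First, $O(n)$ calls to them identify a unique target. By the lower bound of \cite{BBBV}, they cannot all be built from $o(\sqrt N/n)$ calls to $O_f$ each. Second, they do not suffice for several targets. On two nodes of two qubits, the disjoint target sets $\{0000,1111\}$ and $\{0011,1100\}$ have identical OR-subfunctions.

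\section{Distributed exact search for multiple targets}\label{sec:one}

\subsection{Local operators}

Let $\Pi_j=\proj{s_j}$ act on the index register of node $j$. For $|z|=1$, the local diffusion with phase $z$ is
\[
D_j(z)=\Pi_j+z(I-\Pi_j).
\]
Put $\omega=e^{2\pi i/t}$ and
\[
W=D_1(\omega)D_2(\omega)\cdots D_{t-1}(\omega).
\]
The workers can apply $W$ or $W^{-1}$ without interacting.

The coordinator holds the flag qubit and a \emph{label register} with basis $\ket0,\dots,\ket{t-1}$. Put $\ket u=t^{-1/2}\sum_k\ket k$. The reflection
\[
R=2\proj{u,\alpha,s_0}-I
\]
acts on the label, the flag and the coordinator's index register, so it is local.

\subsection{The algorithm}

\begin{algo}[Distributed exact search with one broadcast]\label{alg:one}\ \\
\textbf{Input:} The oracle $O_f$, the number $M$, and the sizes $n_0,\dots,n_{t-1}$.\\
\textbf{Output:} A target, with probability $1$.\\
\textbf{Procedure:}\\
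\textbf{Step 1.} The coordinator prepares $\ket{u,\alpha,s_0}$. Each worker $j$ prepares $\ket{s_j}$.\\
\textbf{Step 2.} For $k=0,1,\dots,t-1$ in turn, apply $O_Q$ with $Q=\proj{k}_{\rm label}\otimes\proj1_{\rm flag}$, and then let each worker $j$ apply $D_j(\omega^{-1})$.\\
\textbf{Step 3.} The coordinator applies $R$.\\
\textbf{Step 4.} Repeat Steps 2 and 3 until they have been executed $J$ times.\\
\textbf{Step 5.} The coordinator measures the label and broadcasts the result $k$. Each worker $j$ applies $D_j(\omega^{-k})$.\\
\textbf{Step 6.} Each node measures its index register and outputs the result.
\end{algo}

\section{Distributed exact search without communication}\label{sec:two}

To remove Step 5, we let the coordinator control the diffusion of a worker through the oracle.

\subsection{A remotely controlled diffusion}

Fix a worker $j$ and give it a spare register of $n_j$ qubits in the state $\ket{s_j}$. For $\zeta\in\{1,-1,i,-i\}$ put
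\[
O_\zeta=D_j(\zeta)(I-2P)D_j(\zeta)^\dagger .
\]
Let $O'_\zeta$ be the same operator with the spare register in place of the index register of worker $j$.

One query applies any of these operators conditioned on the coordinator's ancillas. The worker surrounds $O_Q$ by its diffusions and, for $O'_\zeta$, by swaps of its two registers. These local gates cancel when the condition fails.

The coordinator adds three selection qubits $e,p,q$. Define
\begin{gather*}
U_{0pq}=O_{(-1)^p}\,O'_{(-1)^q},\qquad
U_{1pq}=-i(-1)^{p+q}\,O_{(-1)^p}\,O_{i(-1)^q},\\
U=H^{\otimes3}\Big(\sum_{e,p,q\in\{0,1\}}\proj{epq}\otimes U_{epq}\Big)H^{\otimes3},\qquad
S=I-2\proj{000}.
\end{gather*}
The operator $U$ takes six queries, for $O'_1,O'_{-1},O_i,O_{-i},O_1,O_{-1}$ in this order, each under the appropriate condition. The same count holds for $U^\dagger$.

Let $G_j$ apply $-USU^\dagger SU$ when a further \emph{control qubit} of the coordinator is $1$, and the identity when it is $0$. This takes $18$ queries. Finally, for $0\le r\le t-2$, let $C_{j,r}$ be the sequence
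\[
H,\quad G_j,\quad H,\quad \mathrm{diag}(1,\omega),\quad H,\quad G_j,\quad H .
\]
Here the single-qubit gates act on the control qubit, and only when the label is at most $r$. Thus $C_{j,r}$ takes $36$ queries. The selection and control qubits start in $\ket0$.

\subsection{The algorithm}

\begin{algo}[Distributed exact search without communication]\label{alg:two}\ \\
\textbf{Input and output:} As in Algorithm \ref{alg:one}.\\
\textbf{Procedure:}\\
\textbf{Step 1.} Execute Steps 1--4 of Algorithm \ref{alg:one}, and prepare the spare registers.\\
\textbf{Step 2.} For $r=0,\dots,t-2$, and within each $r$ for $j=1,\dots,t-1$, apply $C_{j,r}$ and then let worker $j$ apply $D_j(\omega^{-1})$.\\
\textbf{Step 3.} Each node measures its index register and outputs the result.
\end{algo}

\section{Analysis}\label{sec:analysis}

\subsection{Correctness of Algorithm \ref{alg:one}}

Put $\Lambda=\Pi_1\Pi_2\cdots\Pi_{t-1}$. For a state $\ket\phi$ of all registers except the label, define the isometry
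\[
E\ket\phi=\frac1{\sqrt t}\sum_{k=0}^{t-1}\ket k\otimes W^k\ket\phi .
\]

\begin{lemma}\label{lem:filter}
We have $W^t=I$, $W\Lambda=\Lambda$ and $\frac1t\sum_{k=0}^{t-1}W^k=\Lambda$.
\end{lemma}
\begin{proof}
Decompose the space into joint eigenspaces of the commuting projectors $\Pi_1,\dots,\Pi_{t-1}$. If exactly $\ell$ of them vanish on an eigenspace, then $W=\omega^\ell$ there. Since $0\le\ell\le t-1$, the average $\frac1t\sum_k\omega^{k\ell}$ is $1$ for $\ell=0$ and $0$ otherwise. The eigenspace with $\ell=0$ is the range of $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:sim}
Let $V$ be a unitary on the coordinator's registers and $Q$ a projector on its ancillas, neither acting on the label. Each of the following operations can be performed without messages.
\begin{enumerate}
\item[(a)] $E\ket\phi\mapsto EV\ket\phi$, with no query.
\item[(b)] $E\ket\phi\mapsto E\big(I+(V-I)\Lambda\big)\ket\phi$, with no query.
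\item[(c)] $E\ket\phi\mapsto EO_Q\ket\phi$, with $t$ queries.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The operator $V$ commutes with $W$, so $VE=EV$.

(b) By Lemma \ref{lem:filter},
\begin{equation}\label{eq:key}
\proj u\,E\ket\phi=\ket u\otimes\frac1t\sum_kW^k\ket\phi=\ket u\otimes\Lambda\ket\phi=E\Lambda\ket\phi .
\end{equation}
So it suffices to apply the unitary $I+\proj u\otimes(V-I)$, which is local to the coordinator.

(c) For $k=0,\dots,t-1$, apply $O_{\proj k\otimes Q}$ and then $W^{-1}$. On the branch with label $k$, only the query with number $k$ is active. This branch therefore undergoes
\[
W^{-(t-k)}O_QW^{-k}=W^kO_QW^{-k},
\]
which sends $W^k\ket\phi$ to $W^kO_Q\ket\phi$.
\end{proof}

\begin{theorem}[Correctness of Algorithm \ref{alg:one}]\label{thm:one}
For every $f$ with $M$ targets, Algorithm \ref{alg:one} outputs a uniformly random target with certainty. It uses exactly $tJ$ queries and one broadcast of $\lceil\log_2t\rceil$ classical bits.
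\end{theorem}
\begin{proof}
Since $W\ket s=\ket s$, Step 1 prepares $E\ket{\alpha,s}$. Step 2 is the operation of Lemma \ref{lem:sim}(c) with $Q=\proj1_{\rm flag}$. By \eqref{eq:key},
\[
RE=E\big(2\proj{\alpha,s_0}\Lambda-I\big)=E\big(2\proj{\alpha,s}-I\big).
\]
Hence \eqref{eq:exact} shows that the state after Step 4 is
\begin{equation}\label{eq:final}
E\big(\ket1\ket m\big)=\frac1{\sqrt t}\sum_{k=0}^{t-1}\ket k\ket1\otimes W^k\ket m .
\end{equation}
For every outcome $k$, Step 5 leaves the index register in the state $\ket m$.
\end{proof}

The proofs of Lemmas \ref{lem:filter} and \ref{lem:sim} apply to any product state $\ket s$. Part (b) of Lemma \ref{lem:sim} covers global diffusions with arbitrary phases and with controls at the coordinator. Thus amplitude amplification and amplitude estimation \cite{BHMT} for product initial states can be distributed in the same way, at a factor $t$ in queries. Amplitude estimation needs no broadcast, because it measures only the coordinator's qubits.

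\subsection{Correctness of Algorithm \ref{alg:two}}

Fix a worker $j$. Let $y$ range over the values of all index registers other than that of worker $j$, and write $P=\sum_y\proj y\otimes P_y$. Define
\[
\mathcal V_j=\bigoplus_y\ \ket y\otimes\mathrm{span}\{\ket{s_j},\,P_y\ket{s_j}\}.
\]
This subspace contains $\ket m$ and is invariant under $\Pi_j$.

\begin{lemma}\label{lem:gadget}
Suppose that the index register is in a state of $\mathcal V_j$, the spare register is in $\ket{s_j}$, and the selection qubits are in $\ket{000}$. Then $-USU^\dagger SU$ applies $2\Pi_j-I$ to the index register and restores the other registers.
\end{lemma}
\begin{proof}
Define the Hermitian operators
\[
A=\tfrac12(O_1-O_{-1}),\quad B=\tfrac12(O_i-O_{-i}),\quad
F=\tfrac12(O_1+O_{-1}),\quad F'=\tfrac12(O'_1+O'_{-1}).
\]
Then
\[
L:=\bra{000}U\ket{000}=\frac18\sum_{e,p,q}U_{epq}=\frac12\,(FF'-iAB).
\]
All these operators preserve $y$. Fix $y$, and put $b=\bra{s_j}P_y\ket{s_j}$, $c=1-2b$ and $\sigma=2\sqrt{b(1-b)}$. Note that $c^2+\sigma^2=1$.

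Suppose first that $0<b<1$, and let $\ket v=(P_y-b)\ket{s_j}/\sqrt{b(1-b)}$. In the orthonormal basis $\ket{s_j},\ket v$,
\[
O_\zeta=\begin{pmatrix}c&-\sigma\bar\zeta\\-\sigma\zeta&-c\end{pmatrix},\qquad 2\Pi_j-I=Z,
\]
where $X,Y,Z$ denote the Pauli matrices in this basis. Hence $F=cZ$, $A=-\sigma X$ and $B=-\sigma Y$. The same calculation on the spare register gives $F'\ket{s_j}=c\ket{s_j}$. With the spare register in $\ket{s_j}$, we obtain
\[
2L=c^2Z-i\sigma^2XY=Z,\qquad 2L^\dagger=c^2Z+i\sigma^2YX=Z .
\]
If $b\in\{0,1\}$, the relevant space is spanned by $\ket{s_j}$ alone. On it $A=B=0$ and $F=F'=c=\pm1$, so $2L=2L^\dagger=1$.

Thus $L$ and $L^\dagger$ both act as $\frac12(2\Pi_j-I)$ on $\mathcal V_j\otimes\ket{s_j}$, and both preserve this subspace. Expanding the two factors $S$ gives the identity of oblivious amplitude amplification \cite{BCCKS},
\[
\bra{000}\big(-USU^\dagger SU\big)\ket{000}=3L-4LL^\dagger L .
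\]
On our subspace the right side equals $2\Pi_j-I$. This preserves norms, so no amplitude leaves the selection state $\ket{000}$.
\end{proof}

\begin{theorem}[Correctness of Algorithm \ref{alg:two}]\label{thm:two}
For every $f$ with $M$ targets, Algorithm \ref{alg:two} outputs a uniformly random target with certainty. It uses $tJ+36(t-1)^2$ queries, no messages and no shared entanglement.
\end{theorem}
\begin{proof}
On a branch with label $k>r$, the control qubit stays $0$ throughout $C_{j,r}$, so $C_{j,r}$ acts as the identity.

Consider a branch with label $k\le r$ and index state $\ket m$. By Lemma \ref{lem:gadget}, the sequence $H,G_j,H$ produces
\[
\ket0_{\rm control}\,\Pi_j\ket m+\ket1_{\rm control}\,(I-\Pi_j)\ket m .
\]
Both index components lie in $\mathcal V_j$. The phase gate multiplies the second by $\omega$, and the second sequence $H,G_j,H$ resets the control qubit. So $C_{j,r}$ sends $\ket m$ to $D_j(\omega)\ket m$ and restores all ancillas. The gate $D_j(\omega^{-1})$ that follows returns this branch to $\ket m$, ready for the next worker.

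Therefore round $r$ of Step 2 fixes the branches $k\le r$ if they carry $\ket m$, and applies $W^{-1}$ to the branches $k>r$. Starting from \eqref{eq:final}, induction shows that the state before round $r$ is, apart from restored ancillas and the flag,
\[
\frac1{\sqrt t}\Big(\sum_{k\le r}\ket k\ket m+\sum_{k>r}\ket k\,W^{k-r}\ket m\Big).
\]
After the last round the state is $\ket u\ket m$. Step 2 contains $(t-1)^2$ operators $C_{j,r}$, each taking $36$ queries.
\end{proof}

\subsection{Qubits and circuit depth}

In Algorithm \ref{alg:one}, worker $j$ has only its $n_j$ index qubits, and the coordinator has $n_0+\lceil\log_2t\rceil+2$ qubits. In Algorithm \ref{alg:two}, worker $j$ has $2n_j$ qubits and the coordinator has four more than before.

As in \cite{ZQL}, count a multi-controlled phase gate as one layer. Up to a global phase, $D_j(z)$ consists of a layer of $H$, a layer of $X$, one multi-controlled phase gate, a layer of $X$ and a layer of $H$. So in Algorithm \ref{alg:one} a worker runs the same circuit of depth $5$ after every query. For $n_j=1$, this circuit is a single rotation about the $x$ axis.

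\subsection{A lower bound in the number of nodes}

Even a centralized algorithm needs $\Omega(\sqrt{N/M})$ queries for $M\le N/2$ \cite{BBHT}. Both algorithms are therefore optimal up to a constant factor for fixed $t$. We now show that the dependence on $t$ cannot be removed. The proof is an exact form of the hybrid argument of \cite{BBBV}, in which each worker hides one query.

\begin{theorem}\label{thm:lower}
If $1\le M\le\prod_{j=0}^{t-1}(N_j-1)$, every distributed exact search algorithm makes at least $t$ queries. This holds even if the nodes share an arbitrary entangled state independent of $f$, and the coordinator may send classical or quantum messages to the workers at any time.
\end{theorem}
\begin{proof}
Suppose that $T\le t-1$. By adding ancillas, we may assume that all operations before the final measurement are unitary. A message is then a transfer of ancilla qubits from the coordinator to a worker. For any Boolean function $f$, the final state is
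\[
\ket{\psi_f}=V_TO_fV_{T-1}\cdots V_1O_fV_0\ket{\rm init},
\]
where each $V_i$ is a product of local gates. Let $\ket{\psi_0}$ be the final state for the zero function, whose oracle is the identity.

For $1\le i\le T$, let $Q_i(a)$ project the index register of worker $i$ onto $\ket a$, and put
\[
K_i(a)=(V_T\cdots V_i)\,Q_i(a)\,(V_T\cdots V_i)^\dagger .
\]
A worker never gives away a qubit. By induction over the gates, $K_i(a)$ therefore acts only on qubits that worker $i$ holds at the end. Let $K_0(a)$ project the coordinator's output register onto $\ket a$.

The projectors $K_0(a_0),\dots,K_T(a_T)$ act on different nodes, so they commute. Also $\sum_aK_i(a)=I$ for each $i$. Hence there are $a_0,\dots,a_T$ such that $K=\prod_{i=0}^TK_i(a_i)$ satisfies $K\ket{\psi_0}\ne0$.

At least $\prod_j(N_j-1)\ge M$ strings $x$ satisfy $x_i\ne a_i$ for all $0\le i\le T$. Choose $M$ of them as the targets of $f$. Then $Q_i(a_i)(O_f-I)=0$ for $1\le i\le T$. If $\ket{\phi_i}$ is the state just before query $i$ on input $f$, telescoping gives
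\[
\ket{\psi_f}-\ket{\psi_0}=\sum_{i=1}^TV_T\cdots V_i\,(O_f-I)\ket{\phi_i}.
\]
The term with index $i$ is annihilated by $K_i(a_i)$, and hence by $K$. So $K\ket{\psi_f}=K\ket{\psi_0}\ne0$, which implies $K_0(a_0)\ket{\psi_f}\neq0$.

The coordinator therefore outputs $a_0$ with positive probability. No target begins with $a_0$, so the algorithm is not exact.
\end{proof}

\begin{corollary}\label{cor:tight}
Suppose that $n_j\ge\log_2t+1$ for all $j$ and that $N/4\le M\le N/2$. If the coordinator may broadcast, the minimum number of queries for distributed exact search is exactly $t$. For nodes of any size and any $M\le N/2$, at least $\lfloor t/(\lceil\log_2t\rceil+1)\rfloor$ queries are needed.
\end{corollary}
\begin{proof}
In the first case $\prod_j(N_j-1)\ge N(1-\sum_j1/N_j)\ge N/2$. So Theorem \ref{thm:lower} applies, and Theorem \ref{thm:one} with $J=1$ matches it.

For the second claim, merge the nodes into the stated number of groups, each with at least $\lceil\log_2t\rceil+1$ nodes. Each group has at least $2t$ index values, so the same estimate applies to the groups. The proof of Theorem \ref{thm:lower} also covers the case of a single group.
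\end{proof}

\subsection{The uncontrolled phase oracle}

Grover's algorithm needs only the phase oracle $U_f\ket x=(-1)^{f(x)}\ket x$, whereas our algorithms switch the oracle on and off through the answer qubit. We show that $U_f$ alone is not enough. We use the polynomial method \cite{Beals} and the following known fact (see also \cite{FM}). Here $|z|$ denotes Hamming weight.

\begin{lemma}\label{lem:slice}
Let $\varphi$ be a multilinear polynomial of degree at most $d$ in $\nu$ variables, where $d\le\min\{M,\nu-M\}$. If $\varphi$ vanishes at all Boolean points of weight $M$, then $\varphi(z)=(|z|-M)\chi(z)$ on $\{0,1\}^\nu$ for some polynomial $\chi$ of degree at most $d-1$. For $d=0$, this means $\chi=0$.
\end{lemma}
\begin{proof}
By Gottlieb's theorem \cite{Gottlieb}, the inclusion matrix of the $d$-subsets in the $M$-subsets of a $\nu$-set has rank $\binom\nu d$ in this range. So the polynomials $\varphi$ in question form a space of dimension at most $\sum_{i<d}\binom\nu i$.

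Multiplication by $|z|-M$, followed by multilinear reduction, maps the multilinear polynomials of degree below $d$ into this space. A polynomial in the kernel vanishes at all points of weight below $d$, because $d\le M$, and so it is zero. The map is therefore injective, and by dimension it is onto.
\end{proof}

\begin{theorem}\label{thm:phase}
Suppose that two nodes have access only to $U_f$. They share no entanglement but may exchange unlimited classical messages. Then exact search for $M$ targets needs at least
\[
\min\{M+1,\ N-M,\ N_0,\ N_1\}
\]
queries. If $M=N/2$, it is impossible.
\end{theorem}
\begin{proof}
If $M=N/2$, then $f$ and $1-f$ both have $M$ targets and share none. Their oracles differ only by a global sign, so no algorithm is exact for both.

Assume now that $M\ne N/2$, and that an exact algorithm has at most $T\le\min\{M,N-1-M,N_0-1,N_1-1\}$ queries on every branch. We may refine the local measurements so that each outcome has one Kraus operator and is announced. We may also measure all qubits at the end. A complete transcript then determines an output $(a_0,a_1)$, and its amplitude has the form
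\[
\varphi(f)=\bra{e_0,e_1}(A_{T'}\otimes B_{T'})\,U_f\cdots U_f\,(A_0\otimes B_0)\ket{0,0},\qquad T'\le T .
\]
Choose a transcript with $\varphi(0)\ne0$, and restrict to functions with $f(a_0,a_1)=0$. Then $\varphi$ is a polynomial of degree at most $T$ in the other $N-1$ values of $f$. By exactness, it vanishes when $|f|=M$. Lemma \ref{lem:slice} gives
\begin{equation}\label{eq:div}
\varphi(f)=(|f|-M)\,\chi(f),\qquad \deg\chi\le T-1 .
\end{equation}

Take $f(x_0,x_1)=g(x_0)\oplus h(x_1)$ with $g(a_0)=h(a_1)=0$. Then $U_f=U_g\otimes U_h$. Hence $\varphi(f)$ is the product of a polynomial in $g$ and a polynomial in $h$, each of degree at most $T$. If $|g|=k$ and $|h|=l$, then $|f|=kN_1+lN_0-2kl$.

Average \eqref{eq:div} over all such $g$ and $h$ of weights $k$ and $l$. The average of a monomial of degree $d$ in $g$ is a polynomial of degree at most $d$ in $k$, and likewise for $h$. Each value of $f$ has degree one in $g$ and degree one in $h$. We thus obtain polynomials with
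\[
\beta(k)\,\gamma(l)=(kN_1+lN_0-2kl-M)\,\bar\chi(k,l)
\]
for all integers $0\le k<N_0$ and $0\le l<N_1$. Both sides have degree at most $T<\min\{N_0,N_1\}$ in each variable, so this is an identity of polynomials.

The right side vanishes on the hyperbola $(N_0-2k)(N_1-2l)=N-2M\ne0$. This curve contains infinitely many points with pairwise distinct $k$ and pairwise distinct $l$. But $\beta(0)\gamma(0)=\varphi(0)\ne0$, so $\beta$ and $\gamma$ have only finitely many zeros. This is a contradiction.
\end{proof}

The bound extends to more nodes by merging them into two groups. For $M=N/4$, $N\geq16$ and two equal nodes, it shows that $\sqrt N$ calls to $U_f$ are needed. By Theorem \ref{thm:one}, two calls to $O_f$ suffice.

\subsection{Comparison}

Table \ref{tab:compare} lists the algorithms that are closest to ours.

\begin{table}[h]
\centering\small
\begin{tabular}{llllp{4cm}}
\toprule
Algorithm & Targets & Exact & Oracles & Other joint operations\\
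\midrule
DEGA \cite{ZQL} & one & yes & subfunctions & none\\
Zhou et al.\ \cite{DEQAAA} & any set & yes & subfunctions and $f$ & $n$-qubit phase gates\\
Li et al.\ \cite{LQL} & any set & yes & see \cite{LQL} & quantum communication\\
Kato \cite{Kato} & one or two & no & $f$ & none\\
Burke, Mc Goldrick \cite{BM1} & product set & no & $f$ & none\\
Burke, Mc Goldrick \cite{BM2} & product & yes & $f$ & reflections across registers\\
\midrule
Algorithm \ref{alg:one} & any set & yes & $f$ & one classical broadcast\\
Algorithm \ref{alg:two} & any set & yes & $f$ & none\\
\bottomrule
\end{tabular}
\caption{Search with a divided register.}\label{tab:compare}
\end{table}

The price of this generality is the factor $t\le\log_2N$ in the number of queries. For one target, the algorithms of \cite{Kato,BM1} avoid this factor. If implementing the oracle itself requires communication, that cost is paid at every query. The constant depth of DEGA comes from its subfunction oracles, and no algorithm for one target can match it using $O_f$.

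\section{Example}\label{sec:example}

Take two nodes of two qubits each, and let $f(x_0,x_1)=1$ exactly when $x_0=x_1$. This target set is not a product, and both of its OR-subfunctions are identically $1$.

Here $M/N=1/4$, so $J=1$ and $\rho=1$, and the flag can be omitted. We have $W=2\Pi_1-I$ and $\Pi_1\ket m=\frac12\ket s$. Hence
\[
W\ket m=\ket s-\ket m,\qquad (I-2P)\ket s=\ket s-\ket m .
\]
After the two queries of Step 2 of Algorithm \ref{alg:one}, the state is
\[
\tfrac1{\sqrt2}\big[\ket0(\ket s-\ket m)+\ket1\ket m\big].
\]
Its projection by $\proj{u,s_0}$ is $\frac12\ket u\ket s$. The local reflection $R$ therefore produces
\[
\tfrac1{\sqrt2}\big[\ket0\ket m+\ket1(\ket s-\ket m)\big]=\tfrac1{\sqrt2}\big[\ket0\ket m+\ket1\,W\ket m\big].
\]
One classical bit tells the worker whether to apply $W$, and the two outputs then agree with certainty. Since $M=4\le3\cdot3$, Theorem \ref{thm:lower} shows that one query cannot suffice for all sets of four targets.

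\section{Conclusion}\label{sec:conclusion}

We have answered the question of Zhou, Qiu and Luo. Any target set of known size can be searched exactly on $t$ nodes, with the standard oracle as the only joint operation. The cost is $O(t\sqrt{N/M})$ queries with one classical broadcast, and $O(t\sqrt{N/M}+t^2)$ queries with no message.

For $M\le N/2$ and nodes of at least $\log_2t+1$ qubits, our lower bound is $\Omega(t+\sqrt{N/M})$. It matches the first algorithm up to a constant factor whenever $t$ or $N/M$ is bounded, and exactly when $M\ge N/4$. We have not determined the optimal cost when $t$ and $N/M$ both grow. It is also open whether the term $t^2$ is necessary without messages, and whether two-way classical communication can beat the bound of $t$ queries.

\end{document}
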